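\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\DD}{\mathsf{D}}

\begin{document}
\title{Clustered 3-colorability of classes of planar graphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dvo\v{r}\'ak showed that a single family of obstructions determines which subgraph-closed classes of
planar graphs are 3-choosable with bounded clustering. We prove that no effective characterization
exists for ordinary coloring. Given a finite set $\FF$ of graphs, it is undecidable, and in fact
$\Sigma^0_2$-complete, whether the planar graphs with no subgraph in $\FF$ are 3-colorable with bounded
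clustering. When the clustering is bounded, it is not bounded by any computable function of $\FF$.
When it is unbounded, it can grow as slowly as any prescribed non-decreasing unbounded computable
function of the number of vertices.
\end{abstract}

Which classes of planar graphs can be colored by three colors, if small monochromatic components are
allowed? In this paper, a \emph{coloring} need not be proper. Its \emph{clusters} are the vertex sets of
the components of the subgraphs induced by the color classes, and its \emph{clustering} is the
largest size of a cluster. A class of graphs has \emph{clustered chromatic number} at most $c$ if, for
some constant $\gamma$, all its members have $c$-colorings with clustering at most $\gamma$.
The \emph{clustered choosability} is defined in the same way, except that each vertex must take its color from an
arbitrary prescribed list of size $c$. We refer to~\cite{wood} for a survey.

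Clustered coloring is often better behaved than proper coloring. For example, Hadwiger's conjecture is
false~\cite{openai}, while its clustered version is a theorem of Dujmovi\'c et al.~\cite{demw}.
Planar graphs have clustered chromatic number four, and Esperet and Joret~\cite{espjor} proved that
three colors suffice when the maximum degree is bounded. Bounding the degree amounts to forbidding a star
as a subgraph, and Liu and Wood~\cite{lwlayered,lwminor} went on to study the effect of forbidding other
subgraphs. For list coloring by three colors, the problem was settled completely by Dvo\v{r}\'ak.
Let $P''_m$ be the graph obtained from an $m$-vertex path by adding two non-adjacent vertices, the
\emph{poles}, adjacent to all vertices of the path.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-list}
A subgraph-closed class of graphs drawn on a fixed surface has clustered choosability at most three
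exactly when it omits $P''_m$ for some $m$.
\end{theorem}

For a set $\FF$ of graphs, a graph is \emph{$\FF$-free} if none of its (not necessarily induced) subgraphs is
isomorphic to a member of $\FF$. By Theorem~\ref{thm-list}, to decide whether the $\FF$-free planar graphs
have clustered choosability at most three, it suffices to test whether some $F\in\FF$ is a subgraph
of $P''_{|V(F)|}$.

In ordinary coloring, $P''_m$ is not an obstruction by itself. Instead, it forces two vertices to have the same color.

\begin{observation}[Dvo\v{r}\'ak~\cite{dvorak}]\label{obs-poles}
If $m\ge(2\gamma-1)(\gamma+1)$, then the poles of $P''_m$ have the same color in every $3$-coloring with
clustering at most $\gamma$.
\end{observation}
\begin{proof}
Otherwise, at most $2\gamma-2$ vertices of the path share a color with a pole. The remaining ones
form at most $2\gamma-1$ monochromatic subpaths, and so $m\le 2\gamma-2+(2\gamma-1)\gamma$, a contradiction.
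\end{proof}

Dvo\v{r}\'ak~\cite{dvorak} pointed out that copies of $P''_m$ can be assembled into obstructions in many ways, so that
the ordinary version of Theorem~\ref{thm-list} cannot be equally simple. One could still hope for a
longer list of obstructions, or at least for an algorithm. We show that there is no such algorithm,
and we determine the exact degree of unsolvability of the problem.

\begin{theorem}\label{thm-main}
The following problem is $\Sigma^0_2$-complete: Given a finite set $\FF$ of graphs, decide whether the class of
$\FF$-free planar graphs has clustered chromatic number at most three.
\end{theorem}

Recall that $\Sigma^0_2$ consists of the properties of the form $\exists x\,\forall y\,R$ with $R$ decidable.
A $\Sigma^0_2$-complete problem is strictly harder than the halting problem: neither its positive nor its
negative instances are recursively enumerable. Hence, no system of finite mechanically checkable certificates
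can account for all the classes where three colors suffice, or for all those where four are needed.

Theorem~\ref{thm-main} follows from a more precise result, which says that the optimal clustering
can follow the output of an arbitrary computation. Consider a deterministic Turing machine $M$ with one
two-way infinite tape, started on the blank tape, with a distinguished non-blank tape symbol $h$.
If $M$ halts, we regard its configuration as constant from then on. Let $\rho_M(n)$ be the largest
number of consecutive tape cells that contain $h$ and are not scanned by the head, over the configurations
at times $0,\ldots,n$.

\begin{theorem}\label{thm-machine}
There is an algorithm that, given $M$, computes a finite set $\FF$ of graphs and an integer $c$ with the following properties.
\begin{itemize}
\item[(a)] Every $\FF$-free graph with $n$ vertices, planar or not, has a $3$-coloring with clustering at most
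$\max(c,\rho_M(n))$.
\item[(b)] If $\rho_M(n)>\gamma\ge 1$ for some $n$, then some planar $\FF$-free graph has no $3$-coloring with
clustering at most $\gamma$.
\end{itemize}
\end{theorem}

Since part (a) does not assume planarity, the hardness in Theorem~\ref{thm-main} persists when the planar graphs are
replaced by any larger class, such as the graphs on a fixed surface, the $K_t$-minor-free graphs for $t\ge 5$,
or all graphs. Theorem~\ref{thm-machine} also has quantitative consequences.

\begin{corollary}\label{cor-growth}
\leavevmode
\begin{itemize}
\item[(i)] There is no computable function $b$ such that, for every finite $\FF$, if the $\FF$-free planar graphs have
clustered chromatic number at most three, then they have $3$-colorings with clustering at most $b(\FF)$.
\item[(ii)] For every non-decreasing unbounded computable function $g:\mathbb{N}\to\mathbb{N}$, there exist a finite set
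$\FF$ and a constant $c$ such that the $\FF$-free planar graphs have clustered chromatic number four, but those with $n$ vertices have
$3$-colorings with clustering at most $\max(c,g(n))$.
\end{itemize}
\end{corollary}

Let us stress that our classes are closed under subgraphs, but not under minors. In particular, we do not
settle Morin's conjecture (see~\cite{woodchordal}) that $K_{t+1}$-minor-free graphs are $t$-colorable with
clustering bounded by an absolute constant.

Encoding computations by local constraints on a grid is a classical technique, best known from the
domino problem~\cite{berger}; Braunfeld~\cite{braunfeld} used it to show that the joint embedding property
is undecidable for hereditary graph classes. For individual planar graphs, hardness results for clustered
coloring were obtained by Esperet and Ochem~\cite{espoch}. The main difficulty in our setting is that
forbidding subgraphs never forces an edge to be present. We must therefore color all damaged copies of our construction,
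as well as all graphs that merely resemble it locally. For the same reason, the data of the computation
cannot be stored in decorations, which could be deleted. We store them in the very structures that
force the coloring.

The paper is organized as follows. In Section~\ref{sec-arrays}, we write the computation as a two-dimensional
recurrence. In Section~\ref{sec-networks}, we turn it into a coloring problem for labeled graphs, and
in Section~\ref{sec-inflations}, we use copies of $P''_m$ to remove the labels, define $\FF$, and prove
Theorem~\ref{thm-machine}(b). Sections~\ref{sec-islands} and~\ref{sec-decoding} recover a labeled graph from an
$\FF$-free graph and prove Theorem~\ref{thm-machine}(a). The remaining results are derived in Section~\ref{sec-final}.
All graphs are finite and simple. Until Section~\ref{sec-final}, the machine $M$ is fixed and we write $\rho=\rho_M$.

\section{Arrays}\label{sec-arrays}

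Let $A$ be a finite set containing $h$, let $\beta\notin A$ be a further symbol, and let $f:(A\cup\{\beta\})^2\to A$.
The \emph{array} of $f$ is given by
$$\alpha(i,0)=\alpha(0,j)=\beta\quad\text{and}\quad\alpha(i,j)=f\bigl(\alpha(i-1,j),\alpha(i,j-1)\bigr)$$
for $i,j\ge 1$. Its \emph{row} $k$ consists of the positions $(1,k-1),(2,k-2),\ldots,(k-1,1)$, in this order.
A \emph{run} is a sequence of consecutive positions of one row at which $\alpha$ has value $h$.
The following is the usual simulation of a Turing machine by a cellular automaton; see e.g.~\cite{smith}.

\begin{lemma}\label{lemma-array}
From $M$, we can compute $A$ and $f$ such that $f(a,b)\notin\{a,b\}$ for all $a$ and $b$, and for every $n$,
the longest run in the rows $2,\ldots,2n+2$ has $\rho(n)$ positions.
\end{lemma}
\begin{proof}
Let $A_0$ consist of the tape symbols and of the pairs of a state and a tape symbol, the latter describing the
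cell scanned by the head. The next content of a cell is a function $\delta:A_0^3\to A_0$ of the current contents of its left neighbor,
the cell itself, and its right neighbor. Let $A_1=A_0^2$, let $A$ be the disjoint union of $A_0$ and $A_1$,
and let $\square$ denote the blank symbol.

Let $f(\beta,\beta)$ be the initial content of the scanned cell. For the other pairs, we proceed as follows.
If $a,b\in A_0\cup\{\beta\}$, then $f(a,b)=(a,b)\in A_1$, with $\beta$ read as $\square$.
If $a,b\in A_1\cup\{\beta\}$, then we read $\beta$ as $(\square,\square)$, write $a=(x,y)$ and $b=(y',z)$, and let
$f(a,b)=\delta(x,y,z)\in A_0$. In all remaining cases, $f(a,b)$ is any symbol other than $a$ and $b$.
By induction on $s$, row $2s+2$ lists the contents of the cells $-s,\ldots,s$ at time $s$, and row $2s+3$
contains only symbols from $A_1$. All other cells are blank at time $s$, and the claim follows.
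\end{proof}

From now on, $A$, $f$ and $\alpha$ are as in this lemma.

\section{Networks}\label{sec-networks}

A \emph{network} consists of a finite set of labeled vertices and two sets of edges, called \emph{hard} and \emph{soft}.
Each vertex is either a \emph{node}, labeled by an element of $A\cup\{\beta\}$, or a \emph{port}, labeled by
$(\LL,a,b)$ or $(\DD,a,b)$ with $a,b\in A\cup\{\beta\}$. A node is \emph{inner} if its label is not $\beta$.

A \emph{gate} consists of ports $p$ and $q$ labeled $(\LL,a,b)$ and $(\DD,a,b)$, nodes $x$, $y$ and $z$ labeled
$a$, $b$ and $f(a,b)$, where possibly $x=y$, and the hard edges
$$xp,\quad yq,\quad pq,\quad pz,\quad qz.$$
We call $x$ the \emph{left input}, $y$ the \emph{lower input}, and $z$ the \emph{output} of the gate.
This is the gadget familiar from NP-hardness proofs for $3$-coloring~\cite{gjs}.

\begin{observation}\label{obs-gate}
A $3$-coloring of $x$, $y$ and $z$ extends to a proper $3$-coloring of the gate if and only if $x$ and $y$ have
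different colors or all of $x$, $y$ and $z$ have the same color.
\end{observation}
\begin{proof}
Each of $p$ and $q$ has at least one available color. The extension fails exactly when they have only one, and it is the
same for both, that is, when $x$ and $y$ have a common color different from the color of $z$.
\end{proof}

Two nodes are \emph{companions} if they are the two inputs of a gate or the two ends of a soft edge.
A network is \emph{valid} if it satisfies the following conditions.
\begin{itemize}
\item[(N1)] Every hard edge is incident with a port. The hard neighbors of a port have distinct labels.
For a port labeled $(\LL,a,b)$ these labels are among $(\DD,a,b)$, $a$ and $f(a,b)$, and for a port labeled
$(\DD,a,b)$ they are among $(\LL,a,b)$, $b$ and $f(a,b)$. If two such ports are adjacent and each has a
hard neighbor labeled $f(a,b)$, then these two neighbors coincide.
\item[(N2)] Every inner node is the output of at most one gate, the left input of at most one gate, and the
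lower input of at most one gate. For an output $z$, we denote the left and the lower input of its gate by $\ell(z)$ and $d(z)$.
\item[(N3)] Let $z$ be an output. If $d(z)$ is an output, then $\ell(z)$ is inner if and only if $\ell(d(z))$ is.
If $\ell(z)$ is an output, then $d(z)$ is inner if and only if $d(\ell(z))$ is. If both $d(z)$ and $\ell(z)$ are outputs, then $\ell(d(z))=d(\ell(z))$.
\item[(N4)] Both ends of every soft edge are nodes labeled $h$. If both are outputs, then they can be named $z$ and $z'$
so that $d(z)=\ell(z')$ and this node is inner.
\item[(N5)] Every inner node has at most two companions and is not its own companion.
\end{itemize}
None of the conditions requires anything to be present, and each violation involves at most $15$ vertices (those of three gates).
This gives the following fact.

\begin{observation}\label{obs-local}
Every subnetwork of a valid network is valid. A network is valid provided that all its subnetworks with at most $15$ vertices are.
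\end{observation}

A valid network can contain incomplete gates, cyclic dependencies, and labels unrelated to the computation of $M$.
The next lemma shows that only the parts containing a genuine computation can force monochromatic soft edges.

\begin{lemma}\label{lemma-network}
Every valid network with at most $n$ vertices has a $3$-coloring in which no hard edge is monochromatic, and the monochromatic
soft edges form vertex-disjoint paths, each with at most $\rho(n)$ vertices.
\end{lemma}
\begin{proof}
Let us define \emph{grounded} nodes inductively: The nodes labeled $\beta$ are grounded, and so is the output of any gate
whose inputs are both grounded. Give color $1$ to all grounded nodes. The remaining nodes are inner, and by (N5), we can
color them one by one so that each of them differs from all its companions.

In each gate, either both inputs and the output are grounded and have color $1$, or the inputs have different colors.
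By Observation~\ref{obs-gate}, we can color its ports properly. By (N1), the other ports form isolated vertices and
adjacent pairs in the graph induced by the ports; each of them is adjacent to at most two nodes, and in each pair,
one of the ports is adjacent to at most one node. Hence, they can be colored greedily. Now no hard edge is monochromatic,
and both ends of every monochromatic soft edge are grounded.

To each grounded inner node $z$, we assign a position $(i(z),j(z))$. We set $i(z)=i(\ell(z))+1$ if $\ell(z)$ is inner and
$i(z)=1$ otherwise. Similarly, $j(z)=j(d(z))+1$ if $d(z)$ is inner and $j(z)=1$ otherwise. We claim that
$$i(d(z))=i(z)\text{ if $d(z)$ is inner,}\qquad j(\ell(z))=j(z)\text{ if $\ell(z)$ is inner.}$$
By symmetry, it suffices to prove the first equality, and we do so by induction along the definition of grounded nodes.
If $\ell(z)$ is not inner, then both sides are $1$ by (N3). Otherwise, (N3) shows that
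$\ell(d(z))=d(\ell(z))$ and that this node is inner. The induction hypothesis for $\ell(z)$ then gives
$$i(d(z))=i(d(\ell(z)))+1=i(\ell(z))+1=i(z).$$
Thus, if $z$ has position $(i,j)$, then its inputs have positions $(i-1,j)$ and $(i,j-1)$ whenever they are inner.
Another induction shows that the label of $z$ is $\alpha(i,j)$. Moreover, following the inputs from $z$ to position $(1,1)$, we meet
$i+j-1$ distinct nodes, and so $i+j\le n+1$.

Using (N4), direct each monochromatic soft edge from $z$ to $z'$ so that $d(z)=\ell(z')$ is an inner node. If $z$ has position
$(i,j)$, then $z'$ has position $(i+1,j-1)$. By (N2), each of $z$ and $z'$ determines the other. Therefore, these edges form
vertex-disjoint directed paths. The positions along each path form a run in one of the rows $2,\ldots,n+1$, and the bound follows from
Lemma~\ref{lemma-array}.
\end{proof}

\section{Inflations}\label{sec-inflations}

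Let $K$ be the number of possible labels of the vertices of a network, and let us identify the labels with the integers $1,\ldots,K$.
For a valid network $H$ and a positive integer $m$, the \emph{inflation} $I(H,m)$ is the following unlabeled graph.
We start with the vertices of $H$, called \emph{centers}, and with no edges. Then we add vertices called \emph{links},
each of which is \emph{owned} by a center.
\begin{itemize}
\item For each hard edge $uv$, where $u$ has label $k$ and $v$ has label $l$, we add a path of $m(k+l)$ links whose sequence of owners is
$(u^kv^l)^m$. We call this path the \emph{word} of $uv$.
\item For each center $v$, we add a \emph{soft link} $s_v$ owned by $v$. For each soft edge $uv$, we add the edge $s_us_v$.
\end{itemize}
Finally, for each link $w$, we add a path of $m$ new vertices, called \emph{fillers}, all adjacent to $w$ and to the owner of $w$.
Thus, each link and its owner are the poles of a copy of $P''_m$. We consider each center to be its own owner.

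Note that fillers have degree at most four, centers are adjacent only to fillers, and each link has at most two neighbors
that are not fillers. For soft links, the last claim follows from (N4) and (N5). Let us say that two vertices of a graph are \emph{tied} if they have at least five common neighbors.

\begin{observation}\label{obs-tied}
Any two tied vertices of an inflation are a link and its owner.
\end{observation}
\begin{proof}
They have degree at least five, so they are not fillers. Hence, at most two of their common neighbors are not fillers,
and they are adjacent to a common filler.
\end{proof}

Let $N=7(900K)^2$. We define $\FF$ as the set of all graphs with at most $N$ vertices that are not isomorphic to a subgraph
of any inflation of a valid network. In particular, all these inflations are $\FF$-free.

\begin{lemma}\label{lemma-compute}
The set $\FF$ can be computed from $M$.
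\end{lemma}
\begin{proof}
It suffices to show that each subgraph $X$ of $I(H,m)$ with at most $N$ vertices is isomorphic to a subgraph of $I(H',N^2)$
for a valid network $H'$ with at most $2N$ vertices. Each vertex of $X$ arises from one vertex or one hard edge of $H$.
Let $H'$ be induced by these vertices and the ends of these edges; it is valid by Observation~\ref{obs-local}.

In each word, consider the links that belong to $X$ or whose filler path meets $X$. They form at most $N$ subpaths, each meeting
at most $N$ periods of the word. Shifting these subpaths by whole periods, together with their fillers, we can place them disjointly
in a word with $N^2$ periods. The part of $X$ in any filler path also fits in a path with $N^2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-machine}(b)]
By Lemma~\ref{lemma-array}, some row $k$ of the array contains a run with more than $\gamma$ positions.
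Let $H$ be the network with a node $z_{i,j}$ labeled $\alpha(i,j)$ for all $i,j\ge 1$ such that $i+j\le k$, and with
one node $o$ labeled $\beta$. We write $z_{i,0}=z_{0,j}=o$. For each inner node $z_{i,j}$, we add a gate with two new ports,
left input $z_{i-1,j}$, lower input $z_{i,j-1}$ and output $z_{i,j}$. We join consecutive nodes of the chosen run by soft edges.
The conditions (N1)--(N4) are immediate, and (N5) holds since the only possible companions of $z_{i,j}$ are $z_{i-1,j+1}$ and $z_{i+1,j-1}$.
Let $m=(2\gamma-1)(\gamma+1)$. The graph $G=I(H,m)$ is $\FF$-free.

Let us check that $G$ is planar. Draw the gate with output $z_{i,j}$ in the triangle with corners $(i,j)$, $(i-1,j)$ and $(i,j-1)$,
and identify the corners on the axes to the single vertex $o$ outside of the positive quadrant. Since $P''_m$ has a plane drawing with both poles on
the outer face, we can treat each copy of it as an edge from a link to its owner. We replace each hard edge $uv$ by its word, drawn across
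the former edge, with the connections to $u$ on one side and to $v$ on the other. The soft links of the chosen run are drawn on a line
parallel to row $k$ and beyond it. Every other soft link is attached only to its owner.

Suppose that $G$ has a $3$-coloring with clustering at most $\gamma$. By Observation~\ref{obs-poles}, each link has the color of its owner.
Every word has more than $\gamma$ vertices, and thus the ends of every hard edge of $H$ have different colors.
By Observation~\ref{obs-gate} and induction on $i+j$, all nodes $z_{i,j}$ have the color of $o$. But then the soft links of the
chosen run form a monochromatic path with more than $\gamma$ vertices, a contradiction.
\end{proof}

\section{Islands}\label{sec-islands}

We now turn to arbitrary $\FF$-free graphs. We dispose of badly damaged copies of $P''_m$ using islands, as in~\cite{espoch,islands,dvorak}.
A \emph{$3$-island} is a non-empty set of vertices, each with at most two neighbors outside of the set.
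A graph is \emph{reduced} if it is $\FF$-free and has no $3$-island of size at most $11$. Note that a reduced graph has
no vertex of degree less than three. A vertex is \emph{small} if its degree is at most four, and \emph{big} otherwise.

\begin{lemma}\label{lemma-reduced}
Let $x$ be a vertex of a reduced graph $G$. If $x$ is big, then it is tied to another vertex.
If $x$ is small, then it has at most two small neighbors, and some pair of tied vertices contains all big neighbors of $x$
and all big neighbors of the small neighbors of $x$.
\end{lemma}
\begin{proof}
Let each vertex $v$ of $G$ select $\min(\deg v,5)$ of its incident edges. The \emph{depth} of a vertex is the smallest
number of steps needed to reach it from $x$, each step following an edge selected by the current vertex. Let $X$ be formed
by the edges selected by the vertices of depth at most six. Then $|V(X)|\le 1+5+\cdots+5^7<N$, and since $G$ is $\FF$-free,
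we can view $X$ as a subgraph of an inflation. A filler of depth at most six has degree at most four in $X$.
Hence, it is small in $G$, and all its edges in $G$ are selected by it and belong to $X$.

If $x$ is a filler, let $y=x$. Otherwise, $x$ selected at least three edges, and so one of them leads to a filler $y$.
Let $a$ and $b$ be the poles of the filler path containing $y$. Let $Q$ consist of the vertices that can be reached from $y$ by at
most five edges of $X$ along this filler path. They have depth at most six, and so all their edges in $G$ belong to $X$. In particular,
they have degree three or four, and $Q$ induces a path in $G$ with at least two and at most eleven vertices.

At most one vertex of $Q$ has degree three, as the subpath between two such vertices would be a $3$-island.
An end of $Q$ at distance less than five from $y$ along $Q$ has only one filler neighbor, and thus it has degree three.
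It follows that $|Q|\ge 6$ and that at least five vertices of $Q$ have degree four. These are adjacent in $G$ to both $a$ and $b$, and so $a$ and $b$ are
tied in $G$, and big.

If $x$ is not a filler, then $x\in\{a,b\}$, and the conclusion holds. If $x$ is a filler, then it is small, its small neighbors are
its neighbors on $Q$, and the pair $\{a,b\}$ has the required property.
\end{proof}

Let $G$ be a reduced graph. Consider the auxiliary graph on the big vertices of $G$ whose edges are the tied pairs.
The vertex sets of its components are the \emph{groups} of $G$. We next show that locally, the groups correspond exactly to the centers of an inflation.

\begin{lemma}\label{lemma-read}
Let $W$ be a set of at most $900K$ big vertices of a reduced graph $G$. Then $G[W]$ can be embedded as a subgraph in an inflation of a valid network so that
no vertex of $W$ is mapped to a filler, and two vertices of $W$ belong to the same group if and only if their images have the same owner.
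\end{lemma}
\begin{proof}
Each tie is witnessed by a copy of $K_{2,5}$. By Observation~\ref{obs-tied}, the tied pairs of an inflation form a forest of stars.
Thus, the auxiliary graph has no path with three edges, since the union of three witnesses would have at most $19$ vertices and would belong to $\FF$.
Any two vertices of a group are therefore joined by a path of at most two ties.

Let $X$ consist of $G[W]$, a witness of a tie at each vertex of $W$ (which exists by Lemma~\ref{lemma-reduced}), and witnesses of a path of at most two ties between
each two vertices of $W$ in the same group. Then
$$|V(X)|\le 7|W|+11\binom{|W|}{2}\le 7|W|^2\le N,$$
and so we can view $X$ as a subgraph of an inflation.
By Observation~\ref{obs-tied}, no vertex of $W$ is a filler, and vertices of $W$ in the same group have the same owner.
Conversely, the owner of $w\in W$ is either $w$ or the other end of the chosen tie at $w$. Hence, it is a vertex of $X$
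belonging to the group of $w$, and so vertices of $W$ with the same owner are in the same group.
\end{proof}

In this embedding, both ends of each edge of $G[W]$ are mapped to links. Consequently, each big vertex has at most two big neighbors.
Moreover, each path in $G[W]$ with at least one edge is mapped either into one word, or into the soft links. In the former case it meets at most two groups,
and in the latter its vertices are in pairwise distinct groups.

\section{Decoding}\label{sec-decoding}

Let $G$ be a reduced graph. A \emph{code path} is a path of big vertices whose sequence of groups is
$$v\,u^k\,v^l\,u$$
for distinct groups $u$ and $v$ and some $k,l\in\{1,\ldots,K\}$. We say that it \emph{joins} $u$ and $v$, and that it \emph{assigns} the label $k$ to $u$ and the label $l$ to $v$.
Two groups are \emph{softly adjacent} if they contain consecutive vertices of a path of three big vertices that belong to three distinct groups.

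Let $H_G$ be the network whose vertices are the groups met by code paths, with the labels assigned by these paths.
Its hard edges are the pairs joined by code paths, and its soft edges are the softly adjacent pairs of its vertices.

\begin{lemma}\label{lemma-decode}
The labels of $H_G$ are well-defined, and $H_G$ is valid. Moreover, each group of $G$ is softly adjacent to at most two groups.
\end{lemma}
\begin{proof}
Consider a set $W$ as in Lemma~\ref{lemma-read}, and the corresponding embedding in an inflation $I(H,m)$. It maps the groups meeting $W$ injectively to the vertices of $H$.
A code path in $G[W]$ with the sequence $vu^kv^lu$ repeats a group, and so it is mapped into a word. Its blocks $u^k$ and $v^l$ are
delimited on both sides, and hence they are mapped onto entire blocks of this word. Therefore, the images of $u$ and $v$ are joined by a hard edge of $H$
and have labels $k$ and $l$. A path in $G[W]$ that meets three groups is mapped into the soft links, and so its edges correspond to soft edges of $H$.

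Applying this to the union of two code paths shows that the labels are well-defined. Applying it to three paths that witness soft adjacencies
shows that no group is softly adjacent to three others, since each vertex of $H$ is incident with at most two soft edges.

Finally, consider a subnetwork of $H_G$ with at most $15$ vertices. Let $W$ consist of the vertices of a code path for each of its vertices and hard edges,
and of a witnessing three-vertex path for each of its soft edges. Then
$$|W|\le\Bigl(15+2\binom{15}{2}\Bigr)(2K+2)\le 900K.$$
By the first paragraph, the subnetwork is isomorphic to a subnetwork of a valid network. Hence, $H_G$ is valid by Observation~\ref{obs-local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-machine}(a)]
Let $c=\max(11,4K)$. We proceed by induction on the number $n$ of vertices of an $\FF$-free graph $G$; note that $\rho$ is non-decreasing.
If $G$ has a $3$-island $I$ of size at most $11$, then we color $G-I$ by induction and give each vertex of $I$ a color that does not
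appear on its neighbors outside of $I$. All new clusters are contained in $I$. Hence, we can assume that $G$ is reduced.

By Lemma~\ref{lemma-decode}, we can color $H_G$ as in Lemma~\ref{lemma-network}. We then color the groups not in $H_G$ one by one,
so that each of them differs from the at most two groups softly adjacent to it. Each big vertex receives the color of its group.

By Lemma~\ref{lemma-reduced}, each component of the subgraph induced by the small vertices is a path or a cycle.
Every small vertex has a big neighbor, since its degree is at least three. Thus, the same lemma shows that all big neighbors
of such a component belong to a single group. We color the component by the two colors different from the color of this group,
with clustering at most two.

It remains to bound the size of a cluster consisting of big vertices. It induces a path or a cycle, and so it has a spanning path $P$.
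We can assume that $P$ has at least $4K+1$ vertices. Apply Lemma~\ref{lemma-read} to any subpath $P'$ of $P$ with $4K+1$ vertices.
In a word with period $u^kv^l$, any $2(k+l)+1$ consecutive links contain a subpath with the sequence of owners $vu^kv^lu$.
Thus, if $P'$ were mapped into a word, it would contain a code path. This is impossible, since no hard edge of $H_G$ is monochromatic.
Consequently, the vertices of $P'$ belong to pairwise distinct groups.

It follows that any three consecutive vertices of $P$ are in distinct groups, and any two consecutive vertices of $P$ are in softly
adjacent groups. These groups have the same color, and so they belong to $H_G$. Hence, the groups along $P$ form a walk
on monochromatic soft edges of $H_G$ that never immediately returns along the edge it has just used. These edges form vertex-disjoint paths
with at most $\rho(n)$ vertices each, and we conclude that $|V(P)|\le\rho(n)$.
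\end{proof}

Together with Lemma~\ref{lemma-compute} and part (b), this finishes the proof of Theorem~\ref{thm-machine}.

\section{Undecidability}\label{sec-final}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The problem asks whether there exists $\gamma$ such that every graph is non-planar, or is not $\FF$-free, or has a $3$-coloring with
clustering at most $\gamma$. Hence, it belongs to $\Sigma^0_2$.

It is $\Sigma^0_2$-complete to decide whether a given Turing machine $T$ halts on only finitely many inputs; see~\cite[Chapter IV]{soare}.
From $T$, we construct a machine $M$ that interleaves simulations of $T$ on all inputs, using the right half of its tape. Whenever it finds a new
input on which $T$ halts, it adds one symbol $h$ to a block of such symbols on the left half of the tape, and it does not use $h$ for any other purpose.
Then $\rho_M$ is bounded if and only if $T$ halts on finitely many inputs. For the set $\FF$ from Theorem~\ref{thm-machine},
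this is the case if and only if the $\FF$-free planar graphs have clustered chromatic number at most three.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-growth}]
If a function $b$ as in (i) existed, then we could enumerate the negative instances of the problem from Theorem~\ref{thm-main}, by searching for
a planar $\FF$-free graph that has no $3$-coloring with clustering at most $b(\FF)$. This contradicts $\Sigma^0_2$-completeness.

For (ii), let $M$ do the following for $j=1,2,\ldots$: It finds an integer $n_j$ with $g(n_j)\ge j$, waits for at least $n_j$ steps, and then adds the
$j$-th symbol to a block of symbols $h$. If $\rho_M(n)\ge j$, then $n\ge n_j$, and so $g(n)\ge j$. Thus, $\rho_M$ is unbounded and $\rho_M\le g$.
The claim follows from Theorem~\ref{thm-machine}, since planar graphs have clustered chromatic number at most four.
\end{proof}

\begin{thebibliography}{99}

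\bibitem{berger}
Robert Berger.
\newblock The undecidability of the domino problem.
\newblock {\em Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem{braunfeld}
Samuel Braunfeld.
\newblock The undecidability of joint embedding and joint homomorphism for hereditary graph classes.
\newblock {\em Discrete Mathematics and Theoretical Computer Science}, 21(2), 2019.

\bibitem{demw}
Vida Dujmovi\'c, Louis Esperet, Pat Morin, and David~R. Wood.
\newblock Proof of the clustered Hadwiger conjecture.
\newblock {\em arXiv}, 2306.06224, 2023.

\bibitem{dvorak}
Zden\v{e}k Dvo\v{r}\'ak.
\newblock Clustered coloring of $(\text{path}+2K_1)$-free graphs on surfaces.
\newblock {\em arXiv}, 2306.09834, 2023.

\bibitem{islands}
Zden\v{e}k Dvo\v{r}\'ak and Sergey Norin.
\newblock Islands in minor-closed classes. I. Bounded treewidth and separators.
\newblock {\em arXiv}, 1710.02727, 2017.

\bibitem{espjor}
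Louis Esperet and Gwena\"el Joret.
\newblock Colouring planar graphs with three colours and no large monochromatic components.
\newblock {\em Combinatorics, Probability and Computing}, 23:551--570, 2014.

\bibitem{espoch}
Louis Esperet and Pascal Ochem.
\newblock Islands in graphs on surfaces.
\newblock {\em SIAM Journal on Discrete Mathematics}, 30:206--219, 2016.

\bibitem{gjs}
Michael~R. Garey, David~S. Johnson, and Larry Stockmeyer.
\newblock Some simplified NP-complete graph problems.
\newblock {\em Theoretical Computer Science}, 1:237--267, 1976.

\bibitem{lwlayered}
Chun-Hung Liu and David~R. Wood.
\newblock Clustered graph coloring and layered treewidth.
\newblock {\em arXiv}, 1905.08969, 2019.

\bibitem{lwminor}
Chun-Hung Liu and David~R. Wood.
\newblock Clustered coloring of graphs excluding a subgraph and a minor.
\newblock {\em arXiv}, 1905.09495, 2019.

\bibitem{openai}
OpenAI.
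\newblock A counterexample to Hadwiger's conjecture.
\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{smith}
Alvy~Ray Smith III.
\newblock Simple computation-universal cellular spaces.
\newblock {\em Journal of the ACM}, 18:339--353, 1971.

\bibitem{soare}
Robert~I. Soare.
\newblock {\em Recursively Enumerable Sets and Degrees}.
\newblock Springer, 1987.

\bibitem{wood}
David~R. Wood.
\newblock Defective and clustered graph colouring.
\newblock {\em The Electronic Journal of Combinatorics}, Dynamic Survey DS23, 2018.

\bibitem{woodchordal}
David~R. Wood.
\newblock Hadwiger's conjecture and chordal partitions.
\newblock {\em arXiv}, 2612.31855, 2026.

\end{thebibliography}

\end{document}
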